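\documentclass[3p]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lid}{\chi_{\mathrm{lid}}}
\newcommand{\slid}{\chi_{\mathrm{slid}}}

\begin{document}
\begin{frontmatter}
\title{On the locally identifying chromatic number of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper vertex colouring of a graph $G$ is called locally identifying if any two adjacent vertices with distinct closed neighbourhoods see distinct sets of colours on these neighbourhoods. Such colourings were introduced by Esperet, Gravier, Montassier, Ochem and Parreau in 2010. Let $\lid(G)$ be the least number of colours they require. For graphs of maximum degree $\Delta$, the best known upper bound was $2\Delta^2-3\Delta+3$, whereas graphs built from projective planes need $\Delta^2-\Delta+1$ colours. We close this gap by proving that $\lid(G)\le\Delta^2-\Delta+1$ for $\Delta\ge10^4$, and that the graphs built from projective planes of order $\Delta-1$ are the only connected graphs reaching this value. For every $\Delta$, we show that $\Delta^2+\Delta+1$ colours suffice, and that $\Delta^2+4\Delta-2$ colours suffice if no colour may be repeated within a closed neighbourhood.
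\end{abstract}
\end{frontmatter}

\section{Introduction}

Locally identifying colourings, defined in~\cite{EGMOP12}, are proper colourings in which the two ends of an edge can be told apart by the colours appearing around them. They are related to identifying codes~\cite{KCL98}, and they are a vertex analogue of adjacent vertex-distinguishing edge colourings~\cite{ZLW02}. They have been studied for bipartite graphs, $k$-trees, interval graphs and cographs~\cite{EGMOP12}, for planar graphs and classes of bounded expansion~\cite{GPP13}, and for graphs of given maximum degree~\cite{EGMOP12,FHLPP12}.

We consider the last setting, and obtain an analogue of Brooks' theorem for large maximum degree: a sharp upper bound, together with the list of all connected graphs reaching it.

\subsection{Notations and definitions}

Throughout, $G=(V,E)$ is a finite simple graph of maximum degree at most $\Delta$, where $\Delta\ge1$. The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$. For an edge $e=uv$ we put
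\[
D(e)=N[u]\oplus N[v],
\]
where $\oplus$ is the symmetric difference. Neither $u$ nor $v$ belongs to $D(e)$. We abbreviate $X\setminus\{x\}$ to $X-x$.

A \emph{colouring} of a set $U\subseteq V$ with $k$ colours is a map $c:U\to\{1,\ldots,k\}$. It is \emph{proper} if adjacent vertices of $U$ have distinct colours. For any $X\subseteq V$, we write $c(X)$ for the set of colours appearing on $X\cap U$. We say that $c$ \emph{separates} the edge $uv$ if $c(N[u])\ne c(N[v])$. The vertices $u$ and $v$ need not be coloured.

A \emph{locally identifying colouring}, or \emph{lid-colouring}, is a proper colouring of $V$ which separates every edge $e$ with $D(e)\neq\emptyset$. It is \emph{strong} if it is injective on every closed neighbourhood. The least numbers of colours in a lid-colouring and in a strong lid-colouring are denoted by $\lid(G)$ and $\slid(G)$. Each of these parameters is the maximum of its values on the components of $G$.

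\subsection{Main problem and motivation}

It was shown in~\cite{EGMOP12} that $\lid(G)\le\Delta^3-\Delta^2+\Delta+1$, and the following construction was given there. Let $\Pi$ be a projective plane of order $\Delta-1$. Take a vertex for each point of $\Pi$ and a clique on $\Delta$ new vertices for each line, and join each clique to the $\Delta$ points of its line by a matching. Call this $\Delta$-regular graph $G_\Pi$. For any two points $x,y$, the clique $Q$ of the line through them contains two vertices with closed neighbourhoods $Q\cup\{x\}$ and $Q\cup\{y\}$. Hence all points need distinct colours, and
\begin{equation}\label{eq:lower}
\lid(G_\Pi)\ge\Delta^2-\Delta+1.
\end{equation}

Foucaud, Honkala, Laihonen, Parreau and Perarnau~\cite{FHLPP12} then proved that $\lid(G)\le2\Delta^2-3\Delta+3$ and $\slid(G)\le2\Delta^2-\Delta+1$. To our knowledge, these general bounds have not been improved since. They differ from~\eqref{eq:lower} by a factor of about two, which leaves the following problem open.

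\begin{problem}\label{prob}
Does every graph of maximum degree $\Delta$ have a lid-colouring with $\Delta^2+O(\Delta)$ colours? If so, are the graphs $G_\Pi$ extremal?
\end{problem}

We answer the first question positively in Proposition~\ref{prop:all}, and for strong lid-colourings in Theorem~\ref{thm:strong}. Our main result, Theorem~\ref{thm:main}, answers the second one for $\Delta\ge10^4$: we have $\lid(G_\Pi)=\Delta^2-\Delta+1$, and every other connected graph satisfies $\lid(G)\le\Delta^2-\Delta$.

\subsection{Organization of the paper}

Section~\ref{sec:ideas} proves the bound $\Delta^2+\Delta+1$ and outlines how it will be sharpened. The tools are developed in Sections~\ref{sec:prelim} to~\ref{sec:extend}, and the main theorem follows in Section~\ref{sec:main}. Strong lid-colourings are treated in Section~\ref{sec:strong}, and Section~\ref{sec:algo} contains an algorithmic remark.

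\section{The upper bound}

\subsection{Proof ideas}\label{sec:ideas}

As in~\cite{FHLPP12}, we start by counting the colours which a single vertex must avoid.

\begin{observation}\label{obs:one}
Let $c$ be a colouring of $U$, let $x\in V\setminus U$, and let $e=uv$ be an edge. Call a colour \emph{bad} for $e$ if $e$ is not separated once $x$ has received this colour.
\begin{enumerate}
\item[(i)] If $c$ separates $e$, then at most one colour is bad, and none is bad if $x\notin N[u]\cup N[v]$.
\item[(ii)] If $c$ does not separate $e$ and $x\in D(e)$, then the bad colours are those of $c(N[u])=c(N[v])$.
\item[(iii)] If $c$ does not separate $e$ and $x\notin D(e)$, then all colours are bad.
\end{enumerate}
\end{observation}

For (i), note that a colour of $c(N[u])\oplus c(N[v])$ stays in this set unless it is given to $x$. The other statements are immediate. Choosing the vertex $x$ by averaging already gives the right leading term.

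\begin{proposition}\label{prop:all}
Every graph $G$ of maximum degree at most $\Delta$ satisfies $\lid(G)\le\Delta^2+\Delta+1$.
\end{proposition}
\begin{proof}
We show by induction on $|W|$ that every $W\subseteq V$ has a proper colouring with $\Delta^2+\Delta+1$ colours which separates all edges $e$ with $D(e)\cap W\ne\emptyset$. The case $W=V$ is the statement.

Let $W\ne\emptyset$ and put $T(v)=N[v]\cap W$. Each edge $e=uv$ gives tokens to vertices of $W$ by the following rules, where $C=T(u)\cap T(v)$.
\begin{enumerate}
\item If $u,v\in W$, it gives one token to each of $u$ and $v$.
\item If $|D(e)\cap W|\ge2$, it gives one token to each vertex of $T(u)\cup T(v)$.
\item If $D(e)\cap W=\{y\}$, say with $y\in N(v)$, it gives one token to each vertex of $C-v$, and $|C-v|$ tokens to $y$.
\end{enumerate}
Rule~1 applies only when $u,v\in C$. So $e$ gives at most $|T(u)\cup T(v)|+|C|$ tokens if Rule~2 applies, and at most $2|C|$ otherwise. Both numbers are at most $|T(u)|+|T(v)|$. The total number of tokens is therefore at most $\Delta\sum_v|T(v)|\le\Delta(\Delta+1)|W|$, and some $x\in W$ receives at most $\Delta^2+\Delta$ of them.

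Colour $W-x$ by induction, and let each token of $x$ exclude at most one colour. For Rule~1, exclude the colour of the other end of $e$. For Rule~2, the edge $e$ is already separated, and we exclude its bad colour if there is one. For Rule~3, exclude the colours of $C-v$ if $x=y$, and the colour of $y$ otherwise. Give $x$ a remaining colour.

The resulting colouring is proper and separates the edges of Rule~2. For an edge of Rule~3, we need the colour of $y$ to differ from that of each $z\in C$. This holds by induction if $x\notin\{y,z\}$, by properness if $z=v$, and by our exclusions otherwise.
\end{proof}

To save $2\Delta$ more colours, we consider a minimal set $W$ which has no suitable partial colouring. Our goal is to show that, like the set of points of $G_\Pi$, it meets each closed neighbourhood at most once. Brooks' theorem will then finish the proof.

Suppose that some vertices $v$ see several vertices of $W$. If we uncolour most of $N(v)\cap W$ and recolour these vertices together, then an edge $uv$ is very likely to be separated, unless $N[u]$ contains a large part of $N(v)\cap W$. Such a vertex $v$ saves almost $\Delta$ colours for each of its uncoloured neighbours. We first show that large overlaps are rare on average (Lemma~\ref{lem:overlap}). We then build a set $S\subseteq W$ in which every vertex saves much more than it loses (Lemma~\ref{lem:S}). Finally, we extend a colouring of the complement $W\setminus S$ to all of $W$ (Lemma~\ref{lem:extend}), which is a contradiction. This last step uses the counting method of Rosenfeld~\cite{R20}, developed further by Wanless and Wood~\cite{WW22}.

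\subsection{Preliminary results}\label{sec:prelim}

The only external result needed for our upper bounds is the following one.

\begin{theorem}[Brooks~\cite{B41}]\label{thm:brooks}
Let $K\ge3$. A graph of maximum degree at most $K$ has a proper colouring with $K$ colours, unless one of its components is a complete graph on $K+1$ vertices.
\end{theorem}

The next lemma is the usual spanning forest argument behind Bondy's theorem on induced subsets~\cite{B72}. That theorem was applied to lid-colourings in~\cite{EGMOP12,GPP13}.

\begin{lemma}\label{lem:forest}
Let $J$ be a graph on at most $r+1$ vertices, with a set $T(v)$ attached to each vertex $v$. If $|T(u)\oplus T(v)|\le3$ for every edge $uv$ of $J$, then the union of these symmetric differences has at most $3r$ elements.
\end{lemma}
\begin{proof}
Take a spanning tree in each component of $J$. These trees have at most $r$ edges in total. If $uv$ is an edge of $J$, then each element of $T(u)\oplus T(v)$ belongs to $T(u')\oplus T(v')$ for some edge $u'v'$ of the tree path from $u$ to $v$.
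\end{proof}

From here to the end of Section~\ref{sec:main}, we assume that $\Delta\ge10^4$, we set
\[
K=\Delta^2-\Delta,\qquad \beta=0.85\Delta,\qquad \varepsilon=13.52/\Delta^2,
\]
and all colourings use a fixed number $k\ge K$ of colours. Note that $\varepsilon\beta\le\varepsilon(\Delta+1)\le14/\Delta$.

\begin{lemma}\label{lem:maps}
Let $A,F,Y$ be finite sets with $|A|=j$, $2\le j\le\Delta$ and $|F|\le3j/5$. There are at most $\varepsilon\beta^j$ maps $f:A\to Y$ such that $f(A)\cup F=Y$.
\end{lemma}
\begin{proof}
We may assume that $F\subseteq Y$. We are counting the maps whose image contains $Y\setminus F$, so their number is $j!$ times the coefficient of $z^j$ in $e^{|F|z}(e^z-1)^{|Y\setminus F|}$. This series has nonnegative coefficients and takes the value $2^{|F|}$ at $z=\ln2$. Hence the number of maps is at most
\[
\frac{2^{|F|}\,j!}{(\ln2)^j}\le j!\,2.2^j\le a_j\beta^j,\qquad\text{where } a_j=j!\left(\frac{2.6}{\Delta}\right)^j.
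\]
The ratio $a_{j+1}/a_j$ increases with $j$, so $a_j\le\max\{a_2,a_\Delta\}$. Finally, $a_2=\varepsilon$, and $a_\Delta\le e\sqrt\Delta\,(2.6/e)^\Delta<e\sqrt\Delta\,0.96^\Delta<\varepsilon$.
\end{proof}

We now define the partial colourings to be used. In contrast with Proposition~\ref{prop:all}, an edge $e$ need not be separated as soon as one vertex of $D(e)$ is coloured. This delay will allow us to identify the extremal graphs.

\begin{definition}\label{def:good}
An edge $e$ is \emph{due} in a set $W\subseteq V$ if $D(e)\ne\emptyset$ and $|D(e)\cap W|\ge\min\{3,|D(e)|\}$. A colouring $c$ of $W$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] $c$ is proper;
\item[(G2)] $|c(N[v])|\ge2$ for every $v\in V$ with $|N[v]\cap W|\ge2$;
\item[(G3)] $c$ separates every edge which is due in $W$.
\end{enumerate}
The set $W$ is \emph{critical} if it has no good colouring, but each of its proper subsets has one.
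\end{definition}

The empty set has a good colouring, and a good colouring of $V$ is a lid-colouring. Thus, if $\lid(G)>k$, there is a critical set.

\subsection{Bounding the overlaps in a critical set}\label{sec:overlap}

In Sections~\ref{sec:overlap} to~\ref{sec:extend}, $W$ is a fixed critical set. For a vertex $v\in V$ and an edge $e=uv$, put
\[
T(v)=N[v]\cap W,\qquad t(v)=|T(v)|,\qquad C(e)=T(u)\cap T(v).
\]
A vertex $v$ is \emph{rich} if $t(v)\ge2$, and \emph{poor} otherwise. An edge is \emph{rich} if it is due in $W$ and both its ends are rich. For $x\in W$, let $r(x)$ be the number of rich neighbours of $x$; these include all neighbours of $x$ in $W$. Let
\[
R=\sum_{x\in W}r(x)=\sum_{v\text{ rich}}|N(v)\cap W|.
\]
Then $R=0$ if and only if there is no rich vertex.

Two vertices $x,y\in W$ are \emph{linked} if some edge $uv$ which is due in $W$ has $T(v)=\{x\}$ and $T(u)=\{y\}$. In that case, $x\neq y$ and $D(uv)=\{x,y\}$, by the definition of a due edge. So $x$ and $y$ have distinct colours in every good colouring of a subset of $W$ containing both. Moreover, $v$ is a poor neighbour of $x$, we have $u\in N(v)-x$, and the pair $(v,u)$ determines $y$. Hence the number of vertices linked to $x$ is at most
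\begin{equation}\label{eq:linked}
(\Delta-r(x))(\Delta-1)=K-(\Delta-1)r(x).
\end{equation}

\begin{observation}\label{obs:good}
A colouring of $W$ is good provided that it satisfies (G1) and (G2), gives distinct colours to linked vertices, and separates all rich edges.
\end{observation}

Indeed, an edge with exactly one rich end is separated by (G2). If a due edge $uv$ has two poor ends, then either exactly one of $T(u),T(v)$ is empty, or these two sets consist of linked vertices.

\begin{lemma}\label{lem:overlap}
We have $\sum_{e\text{ rich}}|C(e)|\le8R$.
\end{lemma}
\begin{proof}
For $x\in W$, let $\tau(x)$ be the number of rich edges with both ends in $N(x)$. Let $P(x)$ be the union of the sets $C(e)$ over all rich edges $e$ with $x\in D(e)$ and $|D(e)\cap W|\le3$.

Let $z\in W$. A rich edge $e$ with $z\in C(e)$ has both ends among the rich vertices of $N[z]$, of which there are at most $r(z)+1$. Apply Lemma~\ref{lem:forest} to those of these edges which satisfy $|D(e)\cap W|\le3$. It shows that $z\in P(x)$ for at most $3r(z)$ vertices $x$. Thus $\sum_x|P(x)|\le3R$.

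Now fix $x\in W$ and a good colouring $c$ of $W-x$. We exclude the following colours for $x$.
\begin{enumerate}
\item The colours of the vertices linked to $x$. Their number is bounded by~\eqref{eq:linked}.
\item For each rich neighbour $v$ of $x$, the colour of one vertex of $T(v)-x$, chosen to be $v$ itself if $v\in W$. This excludes at most $r(x)$ colours and guarantees (G1) and (G2).
\item The bad colours of the rich edges separated by $c$. At most $\Delta r(x)-\tau(x)$ rich edges have an end in $N(x)$, so by Observation~\ref{obs:one}(i) there are at most that many such colours.
\item The bad colours of the rich edges $e$ not separated by $c$. Such an edge is not due in $W-x$, so $x\in D(e)$ and $|D(e)\cap W|\le3$. Let $v$ be its end adjacent to $x$. By Observation~\ref{obs:one}(ii), its bad colours are those of $T(v)-x$. Since $C(e)\subseteq P(x)$, the set $T(v)-x$ has at most two vertices outside $P(x)$. There are at most $r(x)$ choices for $v$, so we exclude at most $|P(x)|+2r(x)$ colours here.
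\end{enumerate}
By Observation~\ref{obs:good}, any other colour would extend $c$ to a good colouring of $W$. As $W$ is critical, we get
\[
K\le k\le K+4r(x)+|P(x)|-\tau(x).
\]
Summing over $x$ gives $\sum_x\tau(x)\le7R$. Finally, each $z\in W$ belongs to $C(e)$ for at most $\tau(z)+r(z)$ rich edges $e$.
\end{proof}

\subsection{Building a set of vertices to recolour}\label{sec:S}

A rich edge $e$ is \emph{thick} at its end $v$ if $t(v)\le8|C(e)|$, and \emph{thin} at $v$ otherwise. For each rich edge $e$, fix a set $M(e)\subseteq D(e)\cap W$ of size $\min\{3,|D(e)|\}$. We let each rich edge $e$ give:
\begin{itemize}
\item one token to each vertex of $C(e)$;
\item one token to each vertex of $T(v)$, for each end $v$ at which $e$ is thick;
\item $8|C(e)|$ tokens to each vertex of $M(e)$.
\end{itemize}
This makes at most $(1+16+24)|C(e)|$ tokens. Let $m(x)$ be the total number of tokens received by $x\in W$, and define the \emph{load} of $x$ as $\ell(x)=30r(x)+m(x)$. By Lemma~\ref{lem:overlap},
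\begin{equation}\label{eq:load}
\sum_{x\in W}\ell(x)\le30R+41\cdot8R=358R.
\end{equation}

\begin{definition}
Let $S\subseteq W$. A rich vertex $v$ is \emph{$S$-free} if fewer than $t(v)/4$ of its neighbours belong to $W\setminus S$. The number of $S$-free neighbours of a vertex $x$ is denoted by $s_S(x)$.
\end{definition}

\begin{lemma}\label{lem:S}
If $R>0$, there is a nonempty set $S\subseteq W$ such that $\ell(x)<1500\,s_S(x)$ for all $x\in S$.
\end{lemma}
\begin{proof}
Start with $S=W$. As long as some $x\in S$ satisfies $\ell(x)\ge1500\,s_S(x)$, record the current value $\sigma(x)=s_S(x)$ and delete $x$ from $S$. Suppose that all vertices get deleted.

A rich vertex $v$ has at least $t(v)-1\ge\lceil t(v)/4\rceil$ neighbours in $W$, and it is $S$-free just before each of the first $\lceil t(v)/4\rceil$ of them is deleted. Hence
\[
\sum_{x\in W}\ell(x)\ge1500\sum_{x\in W}\sigma(x)\ge1500\sum_{v\text{ rich}}\frac{t(v)}4\ge375R,
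\]
which contradicts~\eqref{eq:load}.
\end{proof}

\subsection{Extending a colouring of the complement}\label{sec:extend}

\begin{lemma}\label{lem:extend}
The critical set $W$ meets every closed neighbourhood of $G$ in at most one vertex.
\end{lemma}
\begin{proof}
Suppose not, so that $R>0$. Let $S$ be given by Lemma~\ref{lem:S}, let $W_0=W\setminus S$, and fix a good colouring $c_0$ of $W_0$. We will extend $c_0$ to a good colouring of $W$.

\paragraph{Three types of rich edges}
An end $v$ of a rich edge $e$ is \emph{flexible} if $v$ is $S$-free and $e$ is thin at $v$. A rich edge has \emph{type~1} if it has a flexible end. It has \emph{type~2} if it has no flexible end and $t(v)\le15$ for both its ends $v$. The other rich edges have \emph{type~3}.

Let $v$ be a flexible end of $e=uv$, and put
\[
A(e,v)=(T(v)\setminus C(e))\cap S,\qquad j=|A(e,v)|.
\]
If $v\in W$, then $v\in C(e)$. So $T(v)\setminus A(e,v)\subseteq C(e)\cup(N(v)\cap W_0)$, and $t(v)-j<t(v)/8+t(v)/4$. Thus $j>5t(v)/8$, which gives $j\ge2$ and $t(v)-j<3j/5$. Also $A(e,v)\subseteq N(v)\setminus N[u]$, so $j\le\Delta$. Lemma~\ref{lem:maps}, with $F=c(N[v])$ and $Y=c(N[u])$, now gives the following.
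\begin{itemize}
\item[$(*)$] Any colouring $c$ of a set $U\subseteq W\setminus A(e,v)$ has at most $\varepsilon\beta^j$ extensions to $U\cup A(e,v)$ which do not separate $e$.
\end{itemize}

Next, let $e$ have type~3. We claim that we can name its ends $u,v$ and choose a \emph{witness} $w\in T(u)\setminus T(v)$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $w\in W_0$ and $c_0(w)\notin c_0(N[v])$;
\item[(b)] $w\in M(e)\cap S$ and $t(v)\le8|C(e)|$.
\end{enumerate}
If $e$ is due in $W_0$, then $c_0$ separates $e$, and we get (a). Otherwise $M(e)\cap S\ne\emptyset$ and $|D(e)\cap W_0|\le2$. To get (b), it is then enough to show that $e$ is thick at both ends. Suppose that it is thin at an end $v$. Since $v$ is not flexible, it is not $S$-free, and
\[
t(v)/4\le|N(v)\cap W_0|\le|C(e)|+2<t(v)/8+2.
\]
So $t(v)\le15$. The other end $u$ also has $t(u)\le15$: by the same argument if $e$ is thin at $u$, and because $t(u)\le8|C(e)|<t(v)$ if it is thick at $u$. Hence $e$ has type~2, a contradiction. This proves the claim.

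\paragraph{Admissible colourings}
Let $H$ be the graph on $W$ whose edges are:
\begin{enumerate}
\item[(H1)] the pairs of linked vertices;
\item[(H2)] the edges of $G$ within $W$ and, for each rich vertex $v\notin W$ with $T(v)\cap S\ne\emptyset$, one pair of vertices of $T(v)$, at least one of which is in $S$;
\item[(H3)] for each edge $uv$ of type~3 with witness $w\in T(u)\setminus T(v)$, all pairs $wz$ with $z\in T(v)$.
\end{enumerate}
For $X\subseteq S$, an extension of $c_0$ to $W_0\cup X$ is \emph{$X$-admissible} if no edge of $H$ within $W_0\cup X$ is monochromatic, and every edge $e$ of type~1 or~2 with $D(e)\cap S\subseteq X$ is separated. Let $Z(X)$ be the number of $X$-admissible colourings.

No edge of $H$ within $W_0$ is monochromatic under $c_0$; for (H3), this is ensured by (a) and (b). Also, a rich edge with $D(e)\cap S=\emptyset$ is due in $W_0$. Hence $Z(\emptyset)=1$. By Observation~\ref{obs:one}(iii), an $X$-admissible colouring restricts to an $X'$-admissible colouring for every $X'\subseteq X$.

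An $S$-admissible colouring satisfies (G1) and (G2), by (H2) and the goodness of $c_0$. It gives distinct colours to linked vertices. It separates the edges of types~1 and~2 by definition, and those of type~3 by (H3). So it is good, by Observation~\ref{obs:good}. It therefore suffices to prove that
\begin{equation}\label{eq:ratio}
Z(X)\ge\beta Z(X-x)\qquad\text{whenever }x\in X\subseteq S,
\end{equation}
since this implies $Z(S)>0$.

\paragraph{Counting the extensions}
We prove~\eqref{eq:ratio} by induction on $|X|$. Put $Z'=Z(X-x)$, $r=r(x)$ and $s=s_S(x)$. By induction, $Z'>0$ and
\begin{equation}\label{eq:ind}
Z((X-x)\setminus B)\le\beta^{-|B|}Z'\qquad\text{for all }B\subseteq X-x.
\end{equation}
There are $kZ'$ \emph{candidates}, obtained by taking an $(X-x)$-admissible colouring and giving any colour to $x$. We discard, among others, all candidates which are not $X$-admissible. The \emph{cost} of a step is the number of candidates it discards, divided by $Z'$.

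By~\eqref{eq:linked}, the pairs of (H1) cost at most $K-(\Delta-1)r$. Those of (H2) cost at most $r$. We also discard the candidates in which $x$ has the same colour as another vertex of $T(v)$, for some rich neighbour $v$ of $x$ with $t(v)\le15$. This costs at most $14r$.

Each remaining requirement comes from a rich edge $e$, and can be violated only if $e$ has an end in $N(x)$. Consider such an edge. If it has type~1 or~2, we may assume that $D(e)\cap S\subseteq X$, as otherwise its cost is zero.
\begin{enumerate}
\item Suppose that $e$ has type~3. If $x$ is not its witness, its pairs in (H3) cost at most $1$. If $x$ is its witness, then (b) holds, so $x\in M(e)$ and the cost is at most $8|C(e)|$.

\item Suppose that $e$ has type~1 or~2 and $x\in C(e)$. Every $(X-x)$-admissible colouring separates $e$, so the cost is at most $1$ by Observation~\ref{obs:one}(i).

\item Suppose that $e$ has type~2 and $x\in D(e)$. The candidates covered by Observation~\ref{obs:one}(ii) have already been discarded, so the cost is again at most $1$.

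\item Suppose that $e$ has type~1, $x\in D(e)$, and the end $v$ of $e$ adjacent to $x$ is flexible. Let $A=A(e,v)$ and $j=|A|$, so that $x\in A\subseteq X$. Every candidate restricts to an $(X\setminus A)$-admissible colouring. By $(*)$ and~\eqref{eq:ind}, at most $\varepsilon\beta^jZ(X\setminus A)\le\varepsilon\beta Z'$ candidates fail to separate $e$. The cost is at most $14/\Delta$.

\item Suppose that $e$ has type~1, $x\in D(e)$, and the end of $e$ adjacent to $x$ is not flexible. Let $v$ be the other end, $A=A(e,v)$ and $j=|A|$, so that $A\subseteq X-x$. By $(*)$ and~\eqref{eq:ind}, at most $\varepsilon\beta^jZ((X-x)\setminus A)\le\varepsilon Z'$ of the $(X-x)$-admissible colourings fail to separate $e$. By Observation~\ref{obs:one}, each of these has at most $\Delta+1$ bad colours, and each of the others has at most one. The cost is at most $1+14/\Delta$.
\end{enumerate}

Assign each of these edges $e$ to one of its ends $v\in N(x)$. We claim that the cost of $e$ is at most $14/\Delta$, plus the number of tokens given by $e$ to $x$, plus $1$ if $v$ is not $S$-free. This is clear if $x$ is the witness of $e$. Otherwise the cost is at most $1+14/\Delta$, so we only have to consider the case where $v$ is $S$-free and $e$ gives no token to $x$. Since $x\in T(v)$, the edge $e$ is then thin at $v$ and $x\notin C(e)$. We are thus in Case~4, and the claim holds.

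At most $\Delta$ edges are assigned to each of the $r$ rich neighbours of $x$. So the rich edges cost at most $14r+m(x)+\Delta(r-s)$ together, and the total cost is at most
\[
K-(\Delta-1)r+r+14r+14r+m(x)+\Delta(r-s)=K-\Delta s+\ell(x).
\]
By Lemma~\ref{lem:S}, $\ell(x)<1500s$, and in particular $s\ge1$. Since $\Delta\ge10^4$, the total cost is at most $K-(\Delta-1500)\le k-\beta$. At least $\beta Z'$ candidates remain, which proves~\eqref{eq:ratio}. Hence $W$ has a good colouring, a contradiction.
\end{proof}

\subsection{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Delta\ge10^4$ and let $G$ be a connected graph of maximum degree at most $\Delta$. If $G$ is isomorphic to $G_\Pi$ for some projective plane $\Pi$ of order $\Delta-1$, then $\lid(G)=\Delta^2-\Delta+1$. Otherwise, $\lid(G)\le\Delta^2-\Delta$.
\end{theorem}
\begin{proof}
Suppose that $\lid(G)>k$, where $k\in\{K,K+1\}$, and let $W$ be a critical set for $k$ colours. By Lemma~\ref{lem:extend}, there is no rich vertex. So $W$ is independent, (G2) is void, and there is no rich edge. Let $L$ be the graph on $W$ formed by the linked pairs. By Observation~\ref{obs:good}, $L$ has no proper colouring with $k$ colours, and by~\eqref{eq:linked} its maximum degree is at most $K$. This is impossible for $k=K+1$. Hence $\lid(G)\le K+1$ in all cases, and~\eqref{eq:lower} gives the first statement.

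Now let $k=K$. By Theorem~\ref{thm:brooks}, $L$ has a complete component with a vertex set $\mathcal P$ of size $K+1$. Each $x\in\mathcal P$ reaches the bound~\eqref{eq:linked}. Therefore $x$ has $\Delta$ neighbours, all of degree $\Delta$, and every pair $(v,u)$ with $v\in N(x)$ and $u\in N(v)-x$ satisfies
\begin{equation}\label{eq:plane}
N[v]\setminus N[u]=\{x\}\quad\text{and}\quad N[u]\setminus N[v]=\{y\}\quad\text{for some }y\in\mathcal P-x.
\end{equation}
Moreover, each $y\in\mathcal P-x$ arises from exactly one such pair.

Fix $x\in\mathcal P$ and $v\in N(x)$, and let $Q=N[v]-x$. This set has $\Delta$ vertices, and it is disjoint from $\mathcal P$ because $T(v)=\{x\}$. By~\eqref{eq:plane}, each $u\in Q-v$ has $N[u]=Q\cup\{y\}$ for some $y\in\mathcal P-x$. So $Q$ is a clique, each of its vertices has exactly one neighbour outside $Q$, and this neighbour is in $\mathcal P$. In particular, $Q$ is a component of $G-\mathcal P$. Any vertex of $Q$ can play the role of $v$, so the $\Delta$ outside neighbours are distinct. Call the set they form the \emph{line} of $Q$.

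No edge leaves the union of $\mathcal P$ and all these cliques, so this union is $V$. By the uniqueness of the pair $(v,u)$ in~\eqref{eq:plane}, any two vertices of $\mathcal P$ lie on the line of exactly one clique. We have $\Delta^2-\Delta+1$ points and lines of size $\Delta$, so they form a projective plane $\Pi$ of order $\Delta-1$, and $G$ is isomorphic to $G_\Pi$.
\end{proof}

\begin{corollary}\label{cor}
Let $f(\Delta)$ be the largest value of $\lid$ over all graphs of maximum degree at most $\Delta$. Then $f(\Delta)=(1+o(1))\Delta^2$. For $\Delta\ge10^4$, we have $f(\Delta)\le\Delta^2-\Delta+1$, with equality if and only if there is a projective plane of order $\Delta-1$.
\end{corollary}
\begin{proof}
For the second statement, apply Theorem~\ref{thm:main} to each component. For the first, use also~\eqref{eq:lower} with a plane whose order is the largest prime below $\Delta$. This prime is $(1-o(1))\Delta$ by the prime number theorem.
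\end{proof}

\section{An improved bound for strong lid-colourings}\label{sec:strong}

\subsection{Graphs of arbitrary maximum degree}

A simpler form of the same method applies to strong lid-colourings, with no condition on $\Delta$. Since $\slid\ge\lid$, the leading term below is best possible.

\begin{theorem}\label{thm:strong}
Every graph $G$ of maximum degree at most $\Delta$ satisfies $\slid(G)\le\Delta^2+4\Delta-2$.
\end{theorem}
\begin{proof}
We use $k=\Delta^2+4\Delta-2$ colours. For adjacent vertices $v,u$, put $A_{vu}=N[v]\setminus N[u]$. Call a colouring $c$ of $W\subseteq V$ \emph{valid} if vertices of $W$ at distance $1$ or $2$ in $G$ have distinct colours, and $c(A_{vu})\ne c(A_{uv})$ for each edge $uv$ with $\emptyset\ne D(uv)\subseteq W$. Restrictions of valid colourings are valid. A valid colouring of $V$ is injective on closed neighbourhoods, so it is a strong lid-colouring. Suppose that there is none, and let $W$ be a minimal set without a valid colouring.

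For $x\in W$, let $d(x)$ be the number of vertices of $W$ at distance $1$ or $2$ from $x$. Let $\mathcal A$ be the set of ordered pairs $(v,u)$ of adjacent vertices with $\emptyset\ne A_{vu}\subseteq W$. At most $\Delta^2|W|$ paths of length $1$ or $2$ start in $W$, and at least $\sum_xd(x)$ of them end in $W$. Each $(v,u)\in\mathcal A$ with $u\notin W$ gives its own path $xvu$, with $x\in A_{vu}$, which starts in $W$ and ends outside $W$. At most $\Delta|W|$ pairs of $\mathcal A$ have $u\in W$. Hence
\begin{equation}\label{eq:strong}
\sum_{x\in W}d(x)+|\mathcal A|\le(\Delta^2+\Delta)|W|.
\end{equation}

For $S\subseteq W$, let $h_S(x)$ be the number of pairs $(v,u)\in\mathcal A$ with $A_{vu}\cap S=\{x\}$. Starting from $S=W$, repeatedly delete a vertex $x\in S$ with $d(x)+h_S(x)>\Delta^2+\Delta$. Each pair of $\mathcal A$ is counted at no more than one deletion. So by~\eqref{eq:strong}, we end with a nonempty set $S$ such that $d(x)+h_S(x)\le\Delta^2+\Delta$ for all $x\in S$.

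Fix a valid colouring of $W_0=W\setminus S$. For $X\subseteq S$, let $Z(X)$ be the number of its valid extensions to $W_0\cup X$. We show by induction that $Z(X)\ge\Delta Z(X-x)$ for all $x\in X$, with candidates and costs defined as in Lemma~\ref{lem:extend}.

The distance condition costs at most $d(x)$. Any other invalid candidate $c$ has $c(A_{vu})=c(A_{uv})$ for some $(v,u)\in\mathcal A$ with $x\in A_{vu}$ and $D(uv)\subseteq W_0\cup X$. There are at most $\Delta(\Delta-1)$ such pairs. Fix one, and let $B=A_{vu}\cap S$ and $j=|B|\le\Delta$. Since $c$ is injective on $A_{vu}$, we have $c(B)=c(A_{uv})\setminus c(A_{vu}\setminus B)$. So the colours outside $B$ determine the set $c(B)$, and this pair accounts for at most $j!\,Z(X\setminus B)\le j!\,\Delta^{1-j}Z(X-x)$ candidates. Its cost is at most $1$ if $j=1$, which happens for at most $h_S(x)$ pairs, and at most $2/\Delta$ otherwise.

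The total cost is at most $d(x)+h_S(x)+2(\Delta-1)\le k-\Delta$. This completes the induction, so $Z(S)>0$, contradicting the choice of $W$.
\end{proof}

\subsection{Summary of the bounds}

Table~\ref{table} compares our bounds with those of~\cite{FHLPP12}. Proposition~\ref{prop:all} is an improvement for all $\Delta\ge4$, and Theorem~\ref{thm:strong} for all $\Delta\ge5$. The threshold $10^4$ has not been optimized, and we do not know whether Theorem~\ref{thm:main} holds for all $\Delta\ge3$. It fails for $\Delta=2$, since $\lid(P_4)=4$.

\begin{table}[ht!]
\centering
\begin{tabular}{llccc}
\hline
Parameter & Graph class & Bound of~\cite{FHLPP12} & New bound & Reference\\
\hline\hline
$\lid$ & all graphs & $2\Delta^2-3\Delta+3$ & $\Delta^2+\Delta+1$ & Proposition~\ref{prop:all}\\
$\lid$ & $\Delta\ge10^4$ & $2\Delta^2-3\Delta+3$ & $\Delta^2-\Delta+1$ & Corollary~\ref{cor}\\
$\lid$ & $\Delta\ge10^4$, no component $G_\Pi$ & $2\Delta^2-3\Delta+3$ & $\Delta^2-\Delta$ & Theorem~\ref{thm:main}\\
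$\slid$ & all graphs & $2\Delta^2-\Delta+1$ & $\Delta^2+4\Delta-2$ & Theorem~\ref{thm:strong}\\
\hline
\end{tabular}
\caption{Upper bounds for graphs of maximum degree at most $\Delta$}\label{table}
\end{table}

\section{On the complexity of finding a lid-colouring with few colours}\label{sec:algo}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:strong} rely on counting, and we do not claim an efficient algorithm for them. The proof of Proposition~\ref{prop:all} does give one, because its tokens depend only on the set $W$ and not on the colours.

Start with $W=V$ and repeatedly delete a vertex holding at most $\Delta^2+\Delta$ tokens, keeping a list of all such vertices. Deleting $x$ affects only the edges with an end in $N(x)$. There are at most $\Delta^2$ of them, and the tokens of each can be updated in time $O(\Delta)$. Then colour the vertices in the reverse order. The colours excluded for $x$ come from the same edges, and are again found in time $O(\Delta)$ per edge. We obtain the following.

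\begin{theorem}
Given a graph on $n$ vertices with maximum degree $\Delta\ge1$, a lid-colouring with at most $\Delta^2+\Delta+1$ colours can be found in time $O(n\Delta^3)$.
\end{theorem}

\end{document}
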